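\documentclass[prd]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{A sharp threshold for the Casimir bounce on an arbitrary flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a flat universe containing dust, radiation, a cosmological constant and the Casimir stress of $N$ massless bosonic degrees of freedom on a three-torus. In the FRW model a Casimir term scaling like $(-)(1+z)^4$ is known to remove the initial singularity when it outweighs radiation. We drop isotropy and let all six parameters of the torus evolve. The Casimir energy at fixed volume $V$ is then unbounded below, and the volume can bounce against any amount of radiation. We prove that, nevertheless, geodesically complete solutions exist if and only if $\rho_{\rm r}V^{4/3}<R_*\simeq0.8375N$, the value for a cube. Above this threshold every solution has a curvature singularity at a finite time. Below it both the complete and the incomplete solutions contain open sets. The proof combines a focusing equation for the densest sublattice of wave vectors with a sharp inequality for the Casimir null energy. For fields of arbitrary masses, statistics and boundary conditions, $0.18N$ photons already force incompleteness on every flat torus. We also find the optimal bound on an isotropic Casimir term at given volume.
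\end{abstract}

\maketitle

\section{Introduction}

Supernova observations \cite{Riess,Perlmutter} point to a small positive vacuum energy, and have drawn attention to the part of the vacuum energy that can be calculated, the Casimir energy \cite{MT}. For massless bosons on a flat three-torus it is negative. Zeldovich and Starobinsky \cite{ZS} found that, together with a cosmological constant, it supports a nonsingular isotropic solution. Szyd{\l}owski and God{\l}owski \cite{SG} classified the FRW models with dust, radiation, a cosmological constant and a Casimir term $(-)(1+z)^4$. In the flat case a bounce occurs when the total coefficient of $(1+z)^4$ is negative. They concluded that the Casimir effect can remove the initial singularity generically, and obtained the observational bound $|\Omega_{\rm dr,0}|<3.5\times10^{-4}$ on the negative term. The competition between radiation and Casimir energy on an isotropic torus was also discussed by Mithani and Vilenkin \cite{MV}.

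The Casimir stress, however, is isotropic only for exceptional shapes of the torus. In general the shape must evolve \cite{Fornal,Negro}. A thin torus has an arbitrarily large negative energy at fixed volume, so the FRW criterion does not tell us whether the singularity can be avoided.

The closest result known to us is due to Zhang \cite{Zhang}, who showed that for Standard Model fields on a cube the Friedmann constraint leaves room for only about five quanta at the turning point. As that paper notes, the bound grows without limit as the torus degenerates. The shapes that lead to regular solutions are determined there numerically, for families of time-symmetric data. Zhang and Zhou \cite{ZZ} proved that a null complete, nonstatic Bianchi I universe violates the averaged null energy condition. This does not exclude a Casimir source, which can supply the violation. A singularity theorem for closed universes based on entropy hypotheses is given in Ref.~\cite{Kumar}.

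Here we find exactly how much radiation a nonsingular toroidal universe can contain, allowing all shapes and all homogeneous initial data. The threshold of the cube turns out to be the threshold of the whole eleven-dimensional phase space. Our argument uses null focusing, as in Penrose's theorem \cite{Penrose}, but along a family of directions that changes with time. The directions are selected by the first step of the canonical filtration of a lattice \cite{Grayson}. To bound their null energy we extend the reverse Minkowski inequalities of Refs.~\cite{RSD,ERS} from scalar lattice sums to the Casimir stress tensor.

Section II contains the model, the threshold and its derivation. In Section III we turn to realistic matter and to the observed Universe. The lattice inequality is proved in the Appendix.

\section{Dynamics of the toroidal model with the Casimir stress}

We put $8\pi G=\hbar=c=1$ and consider
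\begin{equation}
ds^2=-dt^2+g_{ij}(t)\,dx^idx^j,\qquad x\in\mathbb{R}^3/\Z^3,
\label{metric}
\end{equation}
where $g$ is any positive definite matrix. We write
\[
V=a^3=\sqrt{\det g},\qquad K=\tfrac12g^{-1}\dot g,\qquad \theta=3H=\tr K,\qquad \sigma=K-H\mathbf 1 .
\]
Lengths and Hilbert--Schmidt norms refer to $g$, which also identifies vectors with covectors. The periods of the torus form a lattice $L$ of covolume $V$, and the integer covectors form the dual lattice $L^*$.

For $N\ge1$ massless periodic bosonic degrees of freedom, the vacuum energy density and stress are the image sums \cite{MT,AW}
\begin{equation}
\rho_{\rm Cas}=-\alpha\sum_{n\in L\setminus0}\frac1{|n|^4},\qquad
S_{\rm Cas}=\alpha\sum_{n\in L\setminus0}\frac{|n|^2\mathbf 1-4\,n\otimes n}{|n|^6},\qquad
\alpha=\frac{N}{2\pi^2}.
\label{cas}
\end{equation}
We evaluate them on the instantaneous torus. This is the adiabatic approximation, which neglects particle creation and local curvature-squared terms. At fixed shape it gives the $a^{-4}$ law of Ref.~\cite{SG}. The total density and stress are
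\begin{equation}
\rho=\Lambda+\frac M{a^3}+\frac R{a^4}+\rho_{\rm Cas},\qquad
S=\Big(\frac R{3a^4}-\Lambda\Big)\mathbf 1+S_{\rm Cas},
\label{total}
\end{equation}
where the dust mass $M$ and the amount of radiation $R=\rho_{\rm r}V^{4/3}$ are constants. The Einstein equations are
\begin{gather}
\dot K+\theta K=S+\tfrac12(\rho-\tr S)\mathbf 1,\label{evol}\\
3H^2=\rho+\tfrac12|\sigma|^2 .\label{constr}
\end{gather}
The source is conserved, so Eq.~(\ref{evol}) preserves the constraint (\ref{constr}), which defines an eleven-dimensional phase space. The two equations imply
\begin{equation}
\dot\theta=-|K|^2-\tfrac12(\rho+\tr S).
\label{ray}
\end{equation}
By a solution we mean one extended to its maximal time interval.

On a cube $S_{\rm Cas}$ is isotropic and $\rho_{\rm Cas}=-R_*/a^4$, where
\begin{equation}
R_*=\alpha Z\simeq0.8375\,N,\qquad Z=\sum_{n\in\Z^3\setminus0}(n_1^2+n_2^2+n_3^2)^{-2}\simeq16.5323 .
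\end{equation}
With $\sigma=0$ we recover the flat model of Ref.~\cite{SG},
\begin{equation}
3a^4H^2=\Lambda a^4+Ma-(R_*-R).
\label{cube}
\end{equation}

Our main result is the following. \emph{Let $\Lambda,M,R\ge0$ and $\Lambda+M>0$.}
\begin{itemize}
\item[(A)] \emph{If $R\ge R_*$, every solution is null geodesically incomplete. If in addition $M>0$ or $R>R_*$, then $\Ric_{\mu\nu}\Ric^{\mu\nu}$ becomes unbounded at a finite value of $t$. This happens in the past if $K$ is positive definite at some instant.}
\item[(B)] \emph{If $R<R_*$, a nonempty open subset of the phase space consists of geodesically complete bouncing solutions.}
\item[(C)] \emph{For every $R$, a solution with $R/a^4+\rho_{\rm Cas}+|\sigma|^2/2>0$ at some instant begins or ends at a finite time. Such data form a nonempty open set, so the complete solutions are never dense.}
\end{itemize}

Statement (A) cannot be read off from the constraint. For any $R\ge R_*$ and any $a$ we can make the torus thin enough that $\rho=0$, and start from $K=0$. Then $6\dot H=4\Lambda+M/a^3>0$, so the volume does bounce. We therefore need a measure of size other than the volume.

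Let $\Gamma\subset L^*$ be a sublattice of rank $k\in\{1,2,3\}$, let $\det\Gamma$ be its $k$-dimensional covolume, and let $P$ be the orthogonal projection onto its span. Define
\begin{equation}
\kappa_\Gamma=(\det\Gamma)^{1/k},\qquad \kappa=\min_\Gamma\kappa_\Gamma,\qquad r=\sqrt{V\kappa}.
\label{kappa}
\end{equation}
The minimum exists because a lattice has only finitely many sublattices of bounded covolume. We call a minimizer \emph{densest}. Taking $\Gamma=L^*$ and $\Gamma=\Z m$ gives
\begin{equation}
\kappa\le1/a,\qquad \kappa\le|m|\quad\text{for all }m\in L^*\setminus0 .
\label{kbounds}
\end{equation}
On a cube $r=a$, while on a long rectangular rod $r^2$ is the area of the cross-section.

In the Appendix we prove that for every lattice $L$ and every densest $\Gamma$
\begin{equation}
\frac1k\sum_{n\in L\setminus0}\frac{|Pn|^2}{|n|^6}\le\frac Z3\,\frac\kappa V .
\label{key}
\end{equation}
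The null energy along a unit vector $e$ is $\rho+S(e,e)$, and its Casimir part is $-4\alpha\sum(n\cdot e)^2/|n|^6$. Its average over the directions in the span of $\Gamma$ is $\nu=\rho+k^{-1}\tr PS$. For a densest $\Gamma$, Eqs.~(\ref{key}) and (\ref{kbounds}) give
\begin{equation}
\nu\ \ge\ \frac M{a^3}+\frac4{3a^3}\Big(\frac Ra-R_*\kappa\Big)\ \ge\ \frac M{a^3}+\frac{4(R-R_*)}{3a^4}.
\label{nu}
\end{equation}
Thus, however negative the Casimir energy is, its mean null energy in these directions is no more negative than on a cube of the same volume.

We next derive the focusing equation. Fix $\Gamma$ as a group of integer covectors, let $G$ be the Gram matrix of a basis of it, and put $Q=\mathbf 1-P$. The first two time derivatives of $g^{-1}$ are $-2Kg^{-1}$ and $(4K^2-2\dot K)g^{-1}$. Inserting them into the derivatives of $\ln\kappa_\Gamma=(2k)^{-1}\ln\det G$, we obtain
\[
b\equiv-\frac{\dot\kappa_\Gamma}{\kappa_\Gamma}=\frac1k\tr PK,\qquad
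\dot b=\frac1k\tr P\dot K-\frac2k|PKQ|^2 .
\]
The logarithmic derivative of $r_\Gamma=\sqrt{V\kappa_\Gamma}$ is $w=(\theta-b)/2$. By Eqs.~(\ref{evol}) and (\ref{ray}),
\begin{equation}
2\dot w=-|K|^2+\frac2k|PKQ|^2+\theta b-\nu .
\label{ident}
\end{equation}
For $k=1$ this is the Raychaudhuri equation for light rays with a fixed covector, as used in Ref.~\cite{ZZ}.

We have $|K|^2=|PKP|^2+|QKQ|^2+2|PKQ|^2$ and $|PKP|^2\ge kb^2$. Consider the three numbers formed by $k$ copies of $b$ and the $3-k$ eigenvalues of $QKQ$ on the range of $Q$. Their sum is $\theta$. After one copy of $b$ is removed, the other two have sum $2w$, so the sum of their squares is at least $2w^2$. Hence $|K|^2-(2/k)|PKQ|^2\ge b^2+2w^2$. With $\theta=2w+b$, Eq.~(\ref{ident}) gives
\begin{equation}
\dot w\le-w^2+bw-\tfrac12\nu .
\label{focus}
\end{equation}
This inequality has the same form for all three ranks.

The densest sublattice changes with time, but this does not spoil Eq.~(\ref{focus}). On a compact time interval the metrics $g(t)$ are uniformly equivalent, so only finitely many $\Gamma$ compete in Eq.~(\ref{kappa}). Thus $\ln r$ is a minimum of finitely many smooth functions, and $\ln r-Ct^2$ is concave for some $C$. Consequently $\ln r$ is twice differentiable almost everywhere, and the singular part of its second derivative is nonpositive. At a point of twice differentiability, $\ln r_\Gamma$ for a densest $\Gamma$ touches $\ln r$ from above. The first derivatives agree there, and the second derivative of $\ln r$ is no greater than that of $\ln r_\Gamma$.

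So Eq.~(\ref{focus}) holds in the sense of distributions with $w=\dot r/r$, $b=-\dot\kappa/\kappa$, and $\nu$ evaluated on a densest sublattice. We use this notation from now on. With $d\lambda=dt/\kappa$ we have $dr/d\lambda=\kappa rw$, and Eq.~(\ref{focus}) becomes
\begin{equation}
\frac{d^2r}{d\lambda^2}\le-\tfrac12\kappa^2r\,\nu .
\label{concave}
\end{equation}
Its derivation used only the Einstein equations, and not the form (\ref{total}) of the source.

We can now prove the first part of (A). For $R\ge R_*$, Eqs.~(\ref{nu}) and (\ref{concave}) show that $r$ is concave in $\lambda$. It is not constant. This is immediate if $M>0$ or $R>R_*$, since then $\nu>0$. In the remaining case $M=0$, $R=R_*$, a constant $r$ would force the middle expression in Eq.~(\ref{nu}) to vanish. Then $\kappa=1/a$, so $a=r$ is constant and $\Gamma=L^*$ is densest at all times. For this $\Gamma$ we have $\nu=\frac43(\rho-\Lambda)\ge0$, and Eq.~(\ref{ident}) reads $0=-|\sigma|^2-\nu$. Hence $\sigma=0$ and $\rho=\Lambda$. The constraint gives $\Lambda=0$, which we excluded.

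A positive nonconstant concave function cannot be defined on the whole real line. Therefore
\begin{equation}
\int\frac{dt}\kappa<\infty
\label{finite}
\end{equation}
at an end of the time interval toward which $r$ decreases. A null geodesic with conserved covector $m\in L^*\setminus0$ has affine parameter $\int dt/|m|\le\int dt/\kappa$. All these geodesics are incomplete. If $K$ is positive definite at some instant, then $\theta>b$ for every $\Gamma$, so $r$ is increasing there and Eq.~(\ref{finite}) holds at the past end.

For the remaining claims we use the function
\[
F=a^4\Big(3H^2-\Lambda-\frac M{a^3}\Big)=R+a^4\big(\rho_{\rm Cas}+\tfrac12|\sigma|^2\big).
\]
Since $\rho-\tr S=4\Lambda+M/a^3$, Eqs.~(\ref{constr}) and (\ref{ray}) give $6\dot H=4\Lambda+M/a^3-12H^2-|\sigma|^2$, and hence
\begin{equation}
\dot F=-Ha^4|\sigma|^2 .
\end{equation}
Suppose that $F=F_0>0$ at some instant. Then $H\ne0$, and by time reversal we may take $H<0$. While $H<0$ we have $3a^4H^2\ge F\ge F_0$, so $H$ cannot reach zero. Moreover $d(a^2)/dt\le-2\sqrt{F_0/3}$, so the solution ends at a finite time. Data with $F>0$ exist for every $g$: take $|\sigma|$ large and solve Eq.~(\ref{constr}) for $H$. This proves (C).

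We return to (A) with $M>0$ or $R>R_*$. Orient time so that $u=-w>0$ for $t\ge t_0$, and suppose that the solution exists for all $t\ge t_0$. By the preceding paragraph $F\le0$ whenever $\theta<0$. At such times $\theta^2\le3(\Lambda+M/a^3)\le3(\Lambda+\nu)$. Since $2u^2+\theta u$ is positive for $\theta\ge0$ and is always at least $-\theta^2/8$, Eq.~(\ref{focus}) with $b=\theta+2u$ yields
\begin{equation}
\dot u\ \ge\ 3u^2+\theta u+\tfrac12\nu\ \ge\ u^2-\tfrac38\Lambda+\tfrac18\nu .
\label{riccati}
\end{equation}
If $u$ ever exceeded $u_0=\sqrt{3\Lambda/8}$, it would diverge at a finite time. So $0<u\le u_0$, and integration of Eq.~(\ref{riccati}) gives
\begin{equation}
\int_t^{t+1}\nu\,dt'\le8u_0+3\Lambda .
\label{avg}
\end{equation}
On the other hand $a\le1/\kappa$, so Eq.~(\ref{finite}) implies $\int_t^{t+1}a\,dt'\to0$. By Jensen's inequality the integrals of $a^{-3}$ and $a^{-4}$ over $[t,t+1]$ tend to infinity. In view of Eq.~(\ref{nu}), this contradicts Eq.~(\ref{avg}). The solution therefore ends at a finite time $T$.

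The spatial Ricci operator is $\dot K+\theta K$, so
\[
\Ric_{\mu\nu}\Ric^{\mu\nu}=\Ric_{00}^2+|\dot K+\theta K|^2,\qquad
\nu=\Ric_{00}+k^{-1}\tr P(\dot K+\theta K).
\]
Suppose that the first expression is bounded on $[t_0,T)$. Then $\nu$ is bounded, and by Eq.~(\ref{nu}) $V$ stays away from zero. The trace of $d(VK)/dt=V(\dot K+\theta K)$ gives $|\ddot V|\le CV$, so $V$ is bounded above. The same identity then bounds $|VK|$, and hence $|K|$. It follows that $(g,K)$ stays in a compact set on which $g$ is positive definite, and the solution extends beyond $T$. This contradiction completes the proof of (A).

It remains to prove (B). For $R<R_*$ the right-hand side of Eq.~(\ref{cube}) has a single, simple positive zero. The cubic solution bounces there, and $a\to\infty$ as $t\to\pm\infty$. We show that it enters an open set from which every solution expands forever.

Let $D$ be the largest absolute value of the logarithm of the ratio between the lengths of a vector in the metrics $g/a^2$ and $\delta_{ij}$. Then $|\dot D|\le|\sigma|$. As long as $D\le\ln2$, Eq.~(\ref{cas}) and the trace-free part of Eq.~(\ref{evol}) give
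\[
|\rho_{\rm Cas}|\le\frac{16R_*}{a^4},\qquad
\frac d{dt}\big(a^3|\sigma|\big)\le4a^3|\rho_{\rm Cas}|\le\frac{64R_*}a .
\]
Take $a_1\ge\max\{1,32R_*/(\Lambda+M)\}$ and $\eta=\sqrt{(\Lambda+M)/6}$. For $a\ge a_1$ and $D\le\ln2$ the constraint gives $H^2\ge\eta^2/a^3$. Consider initial data in the open set
\[
\mathcal O=\{a>a_1,\ H>0,\ a^3|\sigma|<1,\ D<\tfrac12\ln2\}.
\]
While $D\le\ln2$, the solution keeps expanding and $dt\le a^{1/2}da/\eta$. Two integrations give
\begin{equation}
a^3|\sigma|\le1+\frac{128R_*}\eta a^{1/2},\qquad
\int|\sigma|\,dt\le\frac2{3\eta a_1^{3/2}}+\frac{128R_*}{\eta^2a_1}.
\end{equation}
Choose $a_1$ so large that the last bound is less than $\frac12\ln2$. Then $D$ never reaches $\ln2$. Both $\sigma$ and $H$ remain bounded, so the solution exists for all later times, with $a\to\infty$ and $|\sigma|/H\to0$.

The cubic solution lies in $\mathcal O$ at late times and in its time reverse at early times. By continuous dependence on initial data, so do all nearby solutions. They exist for all $t$ and have bounded $g^{-1}$. Along a geodesic with conserved covector $p$ and affine parameter $\tau$, the quantity $(dt/d\tau)^2=g^{ij}p_ip_j+{\rm const}$ is then bounded, and the geodesic is complete. This proves (B).

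\section{Toward testing the Casimir origin of a bounce}

Near the threshold the torus holds only a few quanta, and a radiation fluid is an idealization. Real fields also have masses and may be twisted. Neither point affects Eqs.~(\ref{key}) and (\ref{concave}), which give a second result.
\begin{itemize}
\item[(D)] \emph{Let the source of the metric (\ref{metric}) consist of the adiabatic vacuum stress of $N$ free degrees of freedom with arbitrary masses, statistics and twists; at least $q$ photons in nonzero modes at every time; and any further matter obeying the null energy condition. If}
\begin{equation}
q>\frac{ZN}{3\pi^3}\simeq0.1777\,N,
\end{equation}
\emph{then the spacetime is null geodesically incomplete.}
\end{itemize}
The photons are described by occupation numbers and may be replaced by any other untwisted massless quanta. The further matter may include a minimally coupled inflaton and a cosmological constant of either sign.

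To prove (D), recall that a degree of freedom of mass $\mu$ and twist $\vartheta$ has vacuum energy density \cite{MT,AW}
\[
-\frac{\mu^4}{4\pi^2}\sum_{n\in L\setminus0}\chi(n)\frac{{\rm K}_2(x)}{x^2},\qquad
x=\mu|n|,\qquad\chi(n)=\pm\cos(2\pi\vartheta\cdot n).
\]
Here ${\rm K}_2$ is a modified Bessel function, and the lower sign is for fermions. The null energy along $e$ is minus the derivative of this density with respect to the logarithm of a stretch along $e$. It equals
\[
-\frac1{4\pi^2}\sum_{n\in L\setminus0}\chi(n)\,x^3{\rm K}_3(x)\frac{(n\cdot e)^2}{|n|^6}.
\]
Since $0<x^3{\rm K}_3(x)\le8$, this is never below its value for a massless periodic boson. A photon with wave vector $2\pi m$ has nonnegative stress and energy density $2\pi|m|/V\ge2\pi\kappa/V$. By Eq.~(\ref{key}),
\[
\nu\ge\Big(2\pi q-\frac43R_*\Big)\frac\kappa V>0 .
\]
Hence $r$ is strictly concave, and incompleteness follows from Eq.~(\ref{finite}) as before.

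For $N\le5$ a single quantum is enough. This includes one massless scalar field, the case of main interest in Ref.~\cite{SG}, and also the electromagnetic field together with gravitons. By (B) the vacuum of these fields does admit complete solutions, so here the integer threshold is exact. For the Standard Model with gravitons, treated as free fields, $N=120$ and 22 photons suffice. We do not claim that this last number is optimal. It is larger than the number found in Ref.~\cite{Zhang} for the cube with antiperiodic fermions, but it holds for every shape, twist and initial shear.

Equation (\ref{key}) also bounds the term $(-)(1+z)^4$ of the FRW model. The FRW metric solves Eq.~(\ref{evol}) only if $S_{\rm Cas}$ is isotropic. In that case the left-hand side of Eq.~(\ref{key}) equals $\frac13\sum|n|^{-4}$, and so
\begin{equation}
|\rho_{\rm Cas}|\le R_*\kappa/V\le R_*V^{-4/3}.
\label{iso}
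\end{equation}
Equality throughout requires $\kappa=1/a$, and then holds only for the cube (see the case $k=3$ in the Appendix). Thus no flat torus has a larger isotropic Casimir term than the cube of the same volume. With the critical density $1.69\times10^{-9}h^2\,{\rm J\,m^{-3}}$ and the present volume $V_0$, Eq.~(\ref{iso}) reads
\begin{equation}
|\Omega_{\rm Cas,0}|\,h^2\le1.8\times10^{-119}\,N\Big(\frac{V_0}{{\rm Gpc}^3}\Big)^{-4/3}.
\label{omega}
\end{equation}
Searches for matched circles in the CMB \cite{circles} require $V_0$ to be far above $1\,{\rm Gpc}^3$. The order of magnitude in Eq.~(\ref{omega}) is the familiar dimensional estimate; what Eq.~(\ref{key}) adds is the optimal constant, valid for every shape with isotropic stress. It follows that a term anywhere near the limit $3.5\times10^{-4}$ of Ref.~\cite{SG} cannot be the Casimir energy of a flat torus. Equation (\ref{omega}) says nothing about dark radiation of other origin, which is constrained by the measurement $N_{\rm eff}=2.990\pm0.070$ \cite{GH}.

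Finally, the CMB alone has $\Omega_{\gamma,0}h^2\simeq2.5\times10^{-5}$, so that
\[
\frac R{R_*}>\frac{10^{114}}N\Big(\frac{V_0}{{\rm Gpc}^3}\Big)^{4/3}.
\]
The Universe expands in all directions today. By (A), the model (\ref{total}) with the observed radiation has a curvature singularity at a finite time in the past, whatever the shape of the torus. A Casimir bounce requires the radiation to be produced afterwards, as in Ref.~\cite{Zhang}.

\section{Conclusion}

We have determined when the Casimir effect can remove the singularity of a flat toroidal universe with dust, radiation and a cosmological constant. Complete solutions exist exactly when $\rho_{\rm r}V^{4/3}<R_*$. This extends the bounce criterion of the flat FRW model \cite{SG} to all flat tori with no change in the constant. Deforming the torus can make the Casimir energy arbitrarily negative, but it cannot raise the threshold.

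Below the threshold the cubic bounce survives all sufficiently small homogeneous perturbations. It is not generic, since incomplete solutions also contain an open set. Above the threshold every solution is singular, including those in which the volume bounces.

These statements concern the Einstein equations with the adiabatic Casimir stress. Near the singularities that we find, the neglected quantum corrections may become important. Whether a similar threshold holds for inhomogeneous metrics, or for the full semiclassical equations, remains open.

\appendix

\section{The inequality for the Casimir null energy}

We prove Eq.~(\ref{key}). A lattice is \emph{weakly stable} if each of its sublattices has covolume at least 1. It is \emph{stable} if in addition its own covolume is 1. Put $\Theta_B(s)=\sum_{z\in B}e^{-\pi s|z|^2}$. In this Appendix $\Z^d$ carries the standard metric. We use three known results.
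\begin{itemize}
\item[(i)] The dual of a stable lattice is stable. Every weakly stable lattice is carried onto a stable one by a linear map that increases no length \cite{RSD,ERS}.
\item[(ii)] If $B$ is weakly stable of rank $d$ and $s>d/2$, then $\sum_{z\in B\setminus0}|z|^{-2s}\le\sum_{z\in\Z^d\setminus0}|z|^{-2s}$, with equality only if $B$ is isometric to $\Z^d$ \cite{ERS}.
\item[(iii)] If $B$ is weakly stable of rank $d$ and $s\ge(d+2)/(2\pi)$, then $\Theta_B(s)\le\Theta_{\Z^d}(s)$ (Ref.~\cite{RSD}; see also Sec.~1.2 of Ref.~\cite{ERS}).
\end{itemize}
For $d\le2$ the restriction on $s$ can be dropped. Indeed, (iii) covers $s\ge1$. For stable $B$ and $s<1$, Poisson summation gives
\[
\Theta_B(s)=s^{-d/2}\Theta_{B^*}(1/s)\le s^{-d/2}\Theta_{\Z^d}(1/s)=\Theta_{\Z^d}(s).
\]
The linear map in (i) can only increase $\Theta_B$. Therefore
\begin{equation}
\Theta_B(s)\le\Theta_{\Z^d}(s)\qquad\text{for all }s>0\text{ and all weakly stable }B\text{ of rank }d\le2 .
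\label{theta}
\end{equation}

Both sides of Eq.~(\ref{key}) scale as the inverse fourth power of length, so we may take $\kappa=1$. Then $L^*$ is weakly stable and $\Gamma$ is stable. Also $\Gamma=L^*\cap W$, where $W$ is its span, since otherwise $L^*\cap W$ would be denser. We must show that
\begin{equation}
V\sum_{n\in L\setminus0}\frac{|Pn|^2}{|n|^6}\le\frac{kZ}3 .
\label{goal}
\end{equation}

\subsection*{1. Case $k=3$}

Here $L^*=\Gamma$ is stable. Hence $L$ is stable, $V=1$ and $P=\mathbf 1$. Equation (\ref{goal}) is (ii) with $d=3$ and $s=2$, and equality holds only for the cube.

\subsection*{2. Cases $k=1$ and $k=2$}

Put $j=3-k$, $A=PL$ and $B=L\cap W^\perp$. Projection and intersection are dual operations, so $A^*=\Gamma$ and $B^*=QL^*$. Thus $A$ is stable and $\det B=V/\det A=V$. Every sublattice of $B^*$ is the projection of a sublattice $\Gamma'$ of $L^*$ containing $\Gamma$, and its covolume is $\det\Gamma'/\det\Gamma\ge1$. So $B^*$ is weakly stable.

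The points of $L$ that project to a given $v\in A$ have the form $v+z$, where $z$ runs over a coset $y+B\subset W^\perp$. Poisson summation and Eq.~(\ref{theta}) for $B^*$ give
\begin{equation}
V\sum_{z\in y+B}e^{-\pi s|z|^2}
=s^{-j/2}\sum_{\xi\in B^*}e^{-\pi|\xi|^2/s}\cos(2\pi\xi\cdot y)
\le s^{-j/2}\Theta_{\Z^j}(1/s).
\label{fibre}
\end{equation}
Define $f(s)=s^{2-j/2}\Theta_{\Z^j}(1/s)$. Both factors increase with $s$, so $f'>0$. Moreover $f(0+)=0$, and $f$ grows like $s^2$. We insert $|n|^{-6}=\frac12\pi^3\int_0^\infty s^2e^{-\pi s|n|^2}ds$, apply Eq.~(\ref{fibre}), integrate by parts, and apply Eq.~(\ref{theta}) to $A$:
\begin{align}
V\sum_{n\in L\setminus0}\frac{|Pn|^2}{|n|^6}
&\le\frac{\pi^3}2\sum_{v\in A\setminus0}\int_0^\infty f(s)\,|v|^2e^{-\pi s|v|^2}ds\notag\\
&=\frac{\pi^2}2\int_0^\infty f'(s)\,[\Theta_A(s)-1]\,ds\notag\\
&\le\frac{\pi^2}2\int_0^\infty f'(s)\,[\Theta_{\Z^k}(s)-1]\,ds .
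\end{align}
Sums and integrals can be exchanged because all terms are nonnegative.

The last expression does not depend on $L$. To evaluate it, take $L=\Z^3$ and let $W$ be a coordinate subspace of dimension $k$. Every step above is then an equality, and the left-hand side equals $kZ/3$ by cubic symmetry. This proves Eq.~(\ref{goal}), and with it Eq.~(\ref{key}).

\end{document}
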